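\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\At}{\mathcal A^t}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{Palindromes and free quasi-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine showed that the free quasi-Lie algebra on a free abelian group $H$ is an extension of the free Lie algebra $\sL(H)$ by a copy of $\sL(H)\otimes\Z/2$, and used this to find the cokernel of the map $\eta$ from labeled trees to the bracket kernel $\sD(H)$. We give a short proof of his theorem, replacing the Hall algorithm by one explicit cocycle. The cocycle also shows that the cokernel of $\eta$ is detected by the parities of the coefficients of palindromes.
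\end{abstract}

\maketitle

\section{Introduction}

For a free abelian group $H$, write $\sL(H)$ for the free Lie algebra over $\Z$ generated by $H$, and $\sD(H)$ for the kernel of the bracket $H\otimes\sL(H)\to\sL(H)$. Topologists meet $\sD(H)$ as the target of the Johnson homomorphisms of a surface (Johnson \cite{J}, Morita \cite{M}) and of the first non-vanishing Milnor invariants of a link (Orr \cite{O}). The Kontsevich integral and the theory of Whitney towers lead instead to a group $\At(H)$ of labeled unitrivalent trees; see Habegger and Masbaum \cite{HM} and Conant, Schneiderman and Teichner \cite{CST2}. The two are compared by a homomorphism $\eta\colon\At(H)\to\sD(H)$, which is rationally an isomorphism.

Over $\Z$ there is a discrepancy, because trees obey $[x,y]+[y,x]=0$ but not $[x,x]=0$. To measure it, Levine \cite{L1} introduced the free \emph{quasi-Lie algebra} $\sL'(H)$, in which only the first of these laws is imposed. He showed that the kernel of $\sL'(H)\to\sL(H)$ is a quotient of $\sL(H)\otimes\Z/2$, by way of $x\mapsto[x,x]$, and conjectured that it is isomorphic to this group. The main theorem of \cite{L2} confirms this, and so determines the cokernel of $\eta$. The kernel of $\eta$, on which \cite{L2} has partial results, was later determined by Conant, Schneiderman and Teichner \cite{CST1} and is not considered here.

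The proof in \cite{L2} adapts the collection process of M.~Hall \cite{Ha}. It sets up a rewriting procedure on formal brackets, proves that the procedure terminates, and then shows that it respects the Jacobi identity, in four cases and with nested inductions. We know of no other published proof. The discrete vector field used mod~$2$ in \cite{CST1} is modeled on the same algorithm.

In this note we write down a left inverse for $x\mapsto[x,x]$ instead. Expand $x$ and $y$ as noncommutative polynomials mod~$2$, multiply them, keep only the palindromes of even length, and replace each of these by its first half. The result depends only on the bracket $[x,y]\in\sL'(H)$, and for $y=x$ it is the expansion of $x$. Both facts follow in a few lines from the invariance of Lie polynomials mod~$2$ under reversal of words. No ordering of brackets, normal form or case analysis is needed. Where \cite{L2} quotes Hall's basis theorem for the ordinary free Lie algebra, we quote only its embedding in the free associative algebra.

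The behavior of Lie polynomials under reversal is classical \cite[Chapter 1]{R}. So is the passage from cocycles to central extensions, which Lopatkin and Zusmanovich \cite{LZ} discuss for quasi-Lie algebras in characteristic~$2$. Mirror symmetry of cyclic words has been used to study $2$-torsion in neighboring problems by Faes \cite{F} and by Faes, Massuyeau and Sato \cite{FMS}. What we have not found elsewhere is the palindrome cocycle and the formula it gives in Corollary~\ref{cor.eta}. The formal arguments in Sections~\ref{sec.formal}, \ref{sec.trees} and~\ref{sec.snake} are Levine's \cite{L1}. They are included so that nothing need be quoted from \cite{L1} or \cite{L2}.

\section{Statement of results}

A \emph{quasi-Lie algebra} is an abelian group with a biadditive bracket such that
\[
[x,y]+[y,x]=0,\qquad [[x,y],z]+[[y,z],x]+[[z,x],y]=0 .
\]
Fix a free abelian group $H$ with basis $\B$. Let $\sL'=\sL'(H)$ be the free quasi-Lie algebra on $H$, graded so that $\sL'_1=H$. The free Lie algebra $\sL=\sL(H)$ is its quotient by the ideal generated by all $[x,x]$. We call the projection $\gamma\colon\sL'\to\sL$. Our purpose is to prove the following.

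\begin{theorem}[Levine {\cite[Theorem 2.2]{L2}}]\label{th.main}
For each $k\ge1$ the formula $\theta_k(\gamma(x)\otimes1)=[x,x]$ defines a homomorphism $\theta_k$, and
\[
0\to\sL_k\otimes\Z/2\xrightarrow{\ \theta_k\ }\sL'_{2k}\xrightarrow{\ \gamma\ }\sL_{2k}\to0
\]
is a split exact sequence. In odd degrees $\gamma$ is an isomorphism.
\end{theorem}

For $n\ge0$, let $\sD_n$ and $\sD'_n$ be the kernels of the maps
\[
\beta\colon H\otimes\sL_{n+1}\to\sL_{n+2},\qquad
\beta'\colon H\otimes\sL'_{n+1}\to\sL'_{n+2}
\]
given by $h\otimes y\mapsto[h,y]$. Then $1\otimes\gamma$ carries $\sD'_n$ into $\sD_n$.

\begin{corollary}[Levine {\cite[Corollary 2.3]{L2}}]\label{cor.D}
These maps fit into exact sequences
\begin{gather*}
0\to\sD'_{2k}\to\sD_{2k}\xrightarrow{\ s\ }\sL_{k+1}\otimes\Z/2\to0,\\
0\to H\otimes\sL_k\otimes\Z/2\to\sD'_{2k-1}\to\sD_{2k-1}\to0 .
\end{gather*}
\end{corollary}

By a \emph{tree} we mean a unitrivalent tree with a cyclic order at each trivalent vertex and a label $h_v\in H$ at each leaf $v$. The group $\At_n$ is generated by the trees with $n$ trivalent vertices, modulo antisymmetry, IHX and additivity in each label. A \emph{rooted} tree has one unlabeled leaf, the root, and is the same thing as a formal bracket of elements of $H$. Our convention is that the cyclic order next to the root of $[x,y]$ is $(\text{root},x,y)$. For rooted trees the three relations are just the defining relations of $\sL'$. If $T_v\in\sL'$ denotes the tree $T$ rooted at the leaf $v$, we obtain homomorphisms
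\[
\eta'\colon\At_n\to H\otimes\sL'_{n+1},\quad \eta'(T)=\sum_v h_v\otimes T_v,
\qquad\text{and}\qquad \eta=(1\otimes\gamma)\,\eta' .
\]

Expanding brackets as commutators turns an element of $H\otimes\sL_{n+1}$ into an integral combination of words of length $n+2$ in the alphabet $\B$. We write $w^*$ for the word $w$ read backwards, and call $w$ a \emph{palindrome} if $w^*=w$.

\begin{corollary}\label{cor.eta}
The map $\eta$ sends $\At_n$ into $\sD_n$. It is onto for odd $n$, and its cokernel is $\sL_{k+1}\otimes\Z/2$ for $n=2k$. For $u\in\sD_{2k}$, the coefficient of a word $w$ in $s(u)$ is the coefficient of $ww^*$ in $u$, reduced mod~$2$. Moreover, $u\in\im\eta$ if and only if every palindrome has even coefficient in $u$.
\end{corollary}

\begin{remark}
For distinct $a,b\in\B$ the element $u=a\otimes[b,[a,b]]+b\otimes[[a,b],a]$ of $\sD_2$ expands to
\[
2abab-abba-aabb+2baba-bbaa-baab .
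\]
Its palindromes are $abba$ and $baab$, so $s(u)=[a,b]\otimes1$ and $u\notin\im\eta$. The map $s$ is the one used in \cite{CST2} to define the higher-order Sato--Levine invariants.
\end{remark}

\section{Detecting self-brackets: Proof of Theorem~\ref{th.main}}

\subsection{Two formal observations}\label{sec.formal}
Put $q(x)=[x,x]$ for $x\in\sL'$. By antisymmetry $q$ is additive and $2q=0$. By the Jacobi identity
\[
[[x,x],y]=-[\,[x,y]+[y,x],\,x\,]=0 .
\]
So $K=\im q$ is a central subgroup. In particular it is an ideal, and hence $K=\Ker\gamma$. Since $q$ doubles degrees, $K_{2k-1}=0$ and $K_{2k}=q(\sL'_k)$. Since $q$ kills $2\sL'$ and the central subgroup $K$, the map $\theta_k$ is well defined, with image $K_{2k}$. All that is left to prove is that $\theta_k$ has a left inverse.

To define homomorphisms on $\sL'$ we use the standard fact that a central extension of a free object splits.

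\begin{lemma}\label{lem.cocycle}
Let $M$ be an abelian group and $c\colon\sL'\times\sL'\to M$ a biadditive map with
\[
c(x,y)+c(y,x)=0,\qquad c([x,y],z)+c([y,z],x)+c([z,x],y)=0 .
\]
Then there is an additive map $\phi\colon\sL'\to M$ with $\phi([x,y])=c(x,y)$.
\end{lemma}

\begin{proof}
The hypotheses say that $[(x,m),(y,m')]=([x,y],c(x,y))$ makes $\sL'\oplus M$ a quasi-Lie algebra. Extend $h\mapsto(h,0)$ to a bracket-preserving map $\sL'\to\sL'\oplus M$. Its first component fixes $H$, so is the identity. Take $\phi$ to be its second component.
\end{proof}

\subsection{The palindrome cocycle}
Let $R$ be the free associative algebra over $\Z/2$ on $\B$, so that the words form a basis of $R$. Let $\iota\colon\sL\otimes\Z/2\to R$ be the Lie algebra map that fixes $\B$. Its source is the free Lie algebra on $\B$ over the field $\Z/2$. We use one classical theorem, a consequence of the Poincar\'e--Birkhoff--Witt theorem: \emph{over any field, the canonical map from the free Lie algebra on a set to the free associative algebra on that set is injective} \cite[Chapter II, \S3.1, Theorem 1]{B}. Thus $\iota$ is injective. For $x\in\sL'$ write $\hat x=\iota(\gamma(x)\otimes1)$, so that $\widehat{[x,y]}=\hat x\hat y+\hat y\hat x$.

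Reversal of words extends linearly to $R$, and $(ab)^*=b^*a^*$. If $a$ and $b$ are fixed by reversal then so is $ab+ba$. Therefore
\begin{equation}\label{eq.rev}
\hat x^*=\hat x\qquad\text{for all }x\in\sL' .
\end{equation}
Define a linear map $\pi\colon R\to R$ by $\pi(ww^*)=w$ for every word $w$, and $\pi=0$ on all words not of this form. Reversal fixes each $ww^*$ and permutes the other words, so
\begin{equation}\label{eq.pi}
\pi(a+a^*)=0\qquad\text{for all }a\in R .
\end{equation}

\begin{lemma}\label{lem.key}
There is an additive map $\phi\colon\sL'\to R$ with $\phi([x,y])=\pi(\hat x\hat y)$. It satisfies $\phi([x,x])=\hat x$ for all $x\in\sL'_k$.
\end{lemma}

\begin{proof}
Let $c(x,y)=\pi(\hat x\hat y)$. By \eqref{eq.rev},
\begin{align*}
c(x,y)+c(y,x)&=\pi(a+a^*), & a&=\hat x\hat y,\\
c([x,y],z)+c([y,z],x)+c([z,x],y)&=\pi(b+b^*), & b&=\hat x\hat y\hat z+\hat y\hat z\hat x+\hat z\hat x\hat y .
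\end{align*}
Both vanish by \eqref{eq.pi}, and Lemma~\ref{lem.cocycle} provides $\phi$.

For $x\in\sL'_k$ write $\hat x=\sum_w x_w w$, with $x_w\in\Z/2$ and $w$ running over the words of length $k$. For two such words, $\pi(vw^*)$ is $w$ if $v=w$ and is $0$ otherwise. Hence
\[
\phi([x,x])=\pi(\hat x\hat x^*)=\sum_{v,w}x_vx_w\,\pi(vw^*)=\sum_w x_w^2\,w=\hat x .\qedhere
\]
\end{proof}

The lemma says that
\begin{equation}\label{eq.main}
\phi\,\theta_k=\iota\qquad\text{on }\sL_k\otimes\Z/2 .
\end{equation}
Being an injection of vector spaces, $\iota\colon\sL_k\otimes\Z/2\to R$ has a left inverse $r$. Then $r\phi$ is a left inverse of $\theta_k$, and Theorem~\ref{th.main} is proved.\qed

\begin{remark}
A split exact sequence stays exact mod~$2$. So if a set of formal brackets is a basis of $\sL$, then these brackets $h$, together with the $[h,h]$, form a basis of $\sL'\otimes\Z/2$. For a Hall basis this is \cite[Lemma 3.1]{L2}.
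\end{remark}

\section{The image of $\eta$}

\subsection{Trees and the bracket map}\label{sec.trees}
The next result is from \cite{L1}. We recast its pictorial proof as a second application of Lemma~\ref{lem.cocycle}.

\begin{proposition}\label{prop.eta}
The map $\beta'\colon H\otimes\sL'_{n+1}\to\sL'_{n+2}$ is onto, and $\eta'(\At_n)=\sD'_n$.
\end{proposition}

\begin{proof}
For rooted trees $x,y$ let $x\odot y$ be the tree made by merging their root edges into one edge. Every tree arises in this way. Put
\[
\delta(x,y)=\sum_{v\in x}h_v\otimes(x\odot y)_v ,
\]
where $v$ runs over the labeled leaves of $x$ only. A relation applied to $x$ or to $y$ gives a relation of the same kind for each $v$, so $\delta$ is a biadditive map $\sL'\times\sL'\to H\otimes\sL'$. It satisfies
\begin{align}
\delta(h,y)&=h\otimes y\qquad(h\in H),\label{eq.d1}\\
\delta([x,y],z)&=\delta(x,[y,z])+\delta(y,[z,x]),\label{eq.d2}\\
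\eta'(x\odot y)&=\delta(x,y)+\delta(y,x).\label{eq.d3}
\end{align}
The first and third are immediate, and the second holds because $[x,y]\odot z$, $x\odot[y,z]$ and $y\odot[z,x]$ are the same tree.

From \eqref{eq.d1}, \eqref{eq.d2} and the Jacobi identity we get $\beta'\delta(x,y)=[x,y]$, by induction on the degree of $x$. Hence $\beta'$ maps onto $\sL'_{n+2}$, and $\beta'\eta'=0$ by \eqref{eq.d3}.

Now let $p\colon H\otimes\sL'\to(H\otimes\sL')/\im\eta'$ be the projection. By \eqref{eq.d3} and \eqref{eq.d2}, $p\delta$ satisfies the hypotheses of Lemma~\ref{lem.cocycle}, so there is an additive $\tau$ with $\tau([x,y])=p\delta(x,y)$. By \eqref{eq.d1}, $\tau\beta'=p$. Therefore $\Ker\beta'\subseteq\im\eta'$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor.D}}\label{sec.snake}
Since $\beta'$ and $\gamma$ are onto, so is $\beta$, and the diagram
\[
\begin{CD}
0@>>>\sD'_n@>>>H\otimes\sL'_{n+1}@>{\beta'}>>\sL'_{n+2}@>>>0\\
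@. @VVV @VV{1\otimes\gamma}V @VV{\gamma}V\\
0@>>>\sD_n@>>>H\otimes\sL_{n+1}@>{\beta}>>\sL_{n+2}@>>>0
\end{CD}
\]
has exact rows. The middle and right vertical maps are onto, with kernels $H\otimes K_{n+1}$ and $K_{n+2}$. One of these kernels is zero, by parity. The snake lemma therefore shows that $\sD'_n\to\sD_n$ has kernel $H\otimes K_{n+1}$ and cokernel $K_{n+2}$. Theorem~\ref{th.main} identifies these groups with the ones in the statement.\qed

\subsection{Proof of Corollary~\ref{cor.eta}}
By Proposition~\ref{prop.eta}, $\eta(\At_n)$ is the image of $\sD'_n$ in $\sD_n$, so the cokernel is given by Corollary~\ref{cor.D}. Let $u=\sum_i h_i\otimes\gamma(y_i)\in\sD_{2k}$. The map $s$ supplied by the snake lemma is characterized by $\theta_{k+1}(s(u))=\sum_i[h_i,y_i]$. Applying $\phi$ and using \eqref{eq.main} gives
\[
\iota(s(u))=\pi\Bigl(\sum_i\hat h_i\hat y_i\Bigr).
\]
The sum on the right is the expansion of $u$ mod~$2$, so this is the asserted formula for $s$. The last statement follows because $\eta(\At_{2k})=\Ker s$, the map $\iota$ is injective, and every palindrome of even length is $ww^*$ for exactly one $w$.\qed

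\end{document}
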